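\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cu}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\title{Computing period matrices of superelliptic curves\\ in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Integrating the holomorphic differentials of a curve of genus $g$ over its cycles gives a lattice in $\C^g$, whose quotient is the Jacobian. Endomorphisms and isogenies show up as integer relations between periods, so one wants many certified digits of them.

A basis of this lattice to $D$ bits occupies at least $2g^2D$ bits. We ask how close the running time can come to this size for the superelliptic curves $y^m=f(x)$, where $m\ge2$ and $f$ is separable of degree $n\ge3$.

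\subsection{Existing algorithms}

Molin and Neurohr \cite[Theorem 1.1]{MN} obtain such a basis by quadrature in
\begin{equation}\label{eq:MN}
O\big(n(g+\log D)(g+D)^2\log^{2+\varepsilon}(g+D)\big)
\end{equation}
binary operations, with a constant that depends on the branch points. Certified quadrature on general plane curves is studied in \cite{BDG}.

In genus at most $2$, the AGM and its relatives are quasi-linear in $D$ \cite{BM,Kie}. Theta functions can be evaluated in quasi-linear time in any dimension, but at a cost exponential in $g$ \cite{EK}.

For a fixed curve with algebraic coefficients, binary splitting for holonomic functions \cite{CC,vdH,Mez} gives $O(D\log^3D)$. It underlies the period algorithms of Sert\"oz \cite{Ser} and of Lairez, Pichon-Pharabod and Vanhove \cite{LPV}. We know of no published bound of this kind that is explicit in the genus. Used directly, the method multiplies matrices of size about $n$ for each of $n-1$ paths and each power of $y$. This amounts to about $gn^{\omega}D$ operations even when $f$ has small integer coefficients. Here $\omega$ is the exponent of matrix multiplication, which satisfies $\omega\le9/4$ \cite{OAI,DLSW}.

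\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\varepsilon>0$. Let $\cu:y^m=\prod_{l=1}^n(x-x_l)$ have genus $g$, and let $L\ge\log_2(mn)$ be an integer such that the complex numbers $x_l$ satisfy $|x_l|\le2^L$ and $|x_l-x_q|\ge2^{-L}$ for $l\ne q$. Given the $x_l$ to $D+O(nL)$ bits, a deterministic algorithm computes a basis of the period lattice with error at most $2^{-D}$ in
\[
O\Big(g\,\big(g+\min\{n^{\omega-1+\varepsilon},D\}\big)\,(D+n)\log^3(D+n)\,L^{c}\Big)
\]
binary operations. The exponent $c$ is absolute, and the implied constant depends only on $\varepsilon$.
\end{thm}

Suppose that $D\ge n$, and ignore logarithms and powers of $L$.
\begin{itemize}
\item For hyperelliptic curves, the cost falls from $g^2D^2$ in \eqref{eq:MN} to $g^{\omega+\varepsilon}D\le g^{9/4+\varepsilon}D$. This is the cost of one product of two period matrices.
\item If $m\ge n^{1/4}$ or $D\le g$, the cost is the output size $g^2D$, up to a factor $n^\varepsilon$.
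\end{itemize}
The ideal bound is $g^2D$ in all cases. We fall short of it by at most a factor $n^{\omega-2+\varepsilon}\le n^{1/4+\varepsilon}$.

\subsection{Origin of the tools}

The cycles and differentials are those of \cite{MN}. Deforming from a Fermat equation is Sert\"oz's strategy \cite{Ser}, and approaching a point through approximations of doubling accuracy is the bit-burst method \cite{CC}. We also use backward recurrences in the manner of Miller \cite{Gau}, state-space realizations of rational matrices \cite{Ros}, and a variant of Spencer's balancing argument \cite{Spe}. Lemma~\ref{lem:split} is in the spirit of Yulmukhametov's approximation of potentials \cite{Yul}.

The new ingredients are the coordinates of Section~\ref{sec:towers}, and the use of paths forced through the Fermat point in order to keep denominators small.

\subsection{Structure of the paper}

Section~\ref{sec:curves} describes cycles, differentials and the Gauss--Manin connection. Section~\ref{sec:strategy} sets up the deformation, and Section~\ref{sec:towers} constructs coordinates adapted to it. The integration algorithms are in Section~\ref{sec:num}. Section~\ref{sec:comp} proves Theorem~\ref{thm:main}, and Section~\ref{sec:outlook} lists what remains open.

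\section{Superelliptic curves}\label{sec:curves}

\subsection{Conventions}\label{sec:conv}

Fix a real number $w\in(\omega,3]$ and a bound on the number $S$ of levels used in Section~\ref{sec:towers}. Implied constants may depend on these only. The notation $O^*$ also hides an absolute power of $L$. Precision $p$ means error at most $2^{-p}$.

For an array, $|\cdot|$ is the largest modulus of an entry. An array has \emph{height} at most $h$ if it is given by numerators in $\Z[\ii]$ and one common integer denominator, all of modulus at most $2^h$.

We use standard fast arithmetic \cite{BZ,HvdH}. Let $b\ge\log N$. Two $N\times N$ matrices of height $b$ are multiplied in $O(N^wb\log b)$ operations. If $|M|,|M^{-1}|\le2^{b}$, then $M^{-1}$ is found to precision $b$ in $O(N^wb\log b\log N)$ operations. To do so, invert $M^*M$ by block recursion: all pivot blocks and Schur complements have eigenvalues between $2^{-O(b)}$ and $2^{O(b)}$, so each level of the recursion loses $O(b)$ bits \cite{DDH}.

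\subsection{Norms and bases}

Put $\delta=\gcd(m,n)$ and $\zeta=e^{2\pi\ii/m}$. Then $2g=(m-1)(n-1)-\delta+1$, so $g\asymp mn$.

We call $f=c_f\prod_{l=1}^n(x-x_l)$ \emph{$L$-bounded} if $L$ and the roots are as in Theorem~\ref{thm:main} and $|c_f|^{\pm1}\le2^{nL}$. For such $f$, and for a polynomial $u$ of degree at most $r$, set
\[
\rho=2^{-L-3},\qquad Z_f=\{x:|x-x_l|\ge\rho\text{ for all }l\},\qquad
\|u\|_r=\sup_{Z_f}|u|\,|f|^{-r/n}.
\]
Clearly $\|uv\|_{r+r'}\le\|u\|_r\|v\|_{r'}$. On $Z_f$, the functions $|f|^{1/n}$ and $\max(1,|x|)$ agree within a factor $2^{O(L)}$. Hence $\|1\|_1,\|x\|_1\le2^{O(L)}$. If $\deg u\le n$, the residues of $u/f$ are at most $\rho\|u\|_n$, and $|f'/f|\le n/\rho$ on $Z_f$. Partial fractions then give
\begin{equation}\label{eq:bern}
\|u'\|_n\le2n\rho^{-1}\|u\|_n.
\end{equation}

\begin{defn}
A list $(u_1,\dots,u_r)$ of polynomials of degree $<r$ is a \emph{$\Lambda$-good basis} if
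\[
2^{-\Lambda}\sum|c_i|\le\Big\|\sum c_iu_i\Big\|_r\le2^{\Lambda}\sum|c_i|\qquad\text{for all }c_i\in\C.
\]
\end{defn}

The change of basis between two $\Lambda$-good bases has entries at most $2^{2\Lambda}$. By Cauchy's inequality on $|x|=2^{L+1}$, the monomial basis is $O(rL)$-good.

\begin{lemma}\label{lem:syl}
Every $u$ of degree $<2n$ is uniquely $u_0f+u_1f'$ with $\deg u_i<n$. Moreover $\|u_i\|_n\le2^{O(L)}\|u\|_{2n}$.
\end{lemma}
\begin{proof}
We must take $u_1/f=\sum_lu(x_l)f'(x_l)^{-2}(x-x_l)^{-1}$. The $l$-th coefficient is the residue of $(x-x_l)u/f^2$ at $x_l$, so it is at most $\rho^2\|u\|_{2n}$. This bounds $u_1/f$ on $Z_f$, and then $u_0/f=u/f^2-(u_1/f)(f'/f)$.
\end{proof}

Say that $\tilde f$ is \emph{close} to $f$ if $\|\tilde f-f\|_n\le1/2$. Then $|c_{\tilde f}/c_f-1|\le1/2$, and by Rouch\'e's theorem $\tilde f$ has exactly one root within $\rho$ of each $x_l$. The formula $\tilde y=y(\tilde f/f)^{1/m}$ identifies the two curves above $Z_f$. We always use it to carry cycles from one to the other.

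\subsection{Cycles and homology}\label{sec:cycles}

Let $E$ be a spanning tree on the roots, with straight edges that meet only at their ends. For $e\in E$ choose a lift $e^{(0)}$ to $\cu$, and let $e^{(\mu)}$ be its image under $y\mapsto\zeta^\mu y$. As in \cite[\S3.3]{MN}, put $\gamma_e^{(\mu)}=e^{(\mu)}-e^{(\mu+1)}$.

\begin{lemma}\label{lem:hom}
Let $e_1$ be an edge that ends at a leaf. The cycles $\gamma_e^{(\mu)}$, with $0\le\mu<m-1$ for $e\ne e_1$ and $0\le\mu<m-\delta$ for $e=e_1$, form a basis of $H_1(\cu,\Z)$.
\end{lemma}
\begin{proof}
The complement of $E$ in $\mathbb P^1$ is a disc whose only possible branch point is $\infty$. Its preimage consists of $\delta$ discs, permuted cyclically by $y\mapsto\zeta y$. A turn around the leaf multiplies $y$ by $\zeta$. So the discs can be numbered modulo $\delta$ in such a way that $e_1^{(\mu)}$ separates discs $\mu$ and $\mu+1$.

Deleting $e_1^{(\mu)}$ for $m-\delta<\mu<m$ merges them into one disc. A closed orientable surface with a single $2$-cell has the same $H_1$ as its $1$-skeleton, and the listed cycles are a basis for this graph.
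\end{proof}

On the affine curve, $\gamma_e^{(0)}$ is homologous to a lift of a closed path of length $2^{O(L)}$ in $Z_f\cap\{|x|\le2^{L+1}\}$. This \emph{contour} follows $e$ back and forth, skirts the excluded discs, and turns once around each end.

\subsection{Differential forms}\label{sec:forms}

The forms $x^{i-1}y^{-j}dx$ with $1\le i<n$, $1\le j<m$ and $mi\le nj-\delta$ are a basis of the holomorphic differentials \cite[\S3.4]{MN}. Theorem~\ref{thm:main} refers to this basis. For a polynomial $u$, let
\[
I_{e,j}(u)=\int_{\gamma_e^{(0)}}u\,y^{-j}dx,\qquad\text{so that}\qquad
\int_{\gamma_e^{(\mu)}}u\,y^{-j}dx=\zeta^{-j\mu}I_{e,j}(u).
\]
It therefore suffices to compute the \emph{elementary periods} $I_{e,j}(x^i)$, for $0\le i<n$.

Integration over the contours shows that these are at most $2^{O(nL)}$. It also shows that moving the roots by $2^{-p}$ changes them by at most $2^{O(nL)-p}$. So we may assume that the given roots are exact dyadic numbers with $D+O(nL)$ bits.

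Fix $j$ and put $\lambda=-j/m$. Let $f$ depend holomorphically on $t$, remaining separable of degree $n$. A dot denotes $\partial_t$. For $\deg u<n$, write $u\dot f=u_0f+u_1f'$ and define
\begin{equation}\label{eq:nabla}
\nabla u=\dot u+\lambda u_0-u_1'.
\end{equation}
Then $\partial_t(uf^\lambda)=(\nabla u)f^\lambda+(u_1f^\lambda)'$. Let $\Phi$ be a basis of the polynomials of degree $<n$, written as a column and possibly depending on $t$. If $\nabla\Phi=G\Phi$, the \emph{period vector} $Y=\int_\gamma\Phi\,y^{-j}dx$ of a continuously varying cycle satisfies
\begin{equation}\label{eq:GM}
\dot Y=GY.
\end{equation}
Since $\nabla$ obeys the Leibniz rule, a change of basis takes solutions to solutions.

\begin{lemma}\label{lem:growth}
Suppose that $f$ is $O(L)$-bounded for $|t|\le2\varrho$. Suppose also that each of the functions $c_f$ and $x_l-x_q$ ($l\ne q$) stays there within relative distance $1/2$ of a nonzero constant. In the monomial basis, every solution of \eqref{eq:GM} then satisfies $|Y(t)|\le2^{O(nL)}|Y(0)|$ for $|t|\le\varrho$.
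\end{lemma}
\begin{proof}
Take $u=f_l:=f/(x-x_l)$. Then $u_1=-\dot x_lf_l$ and $u_0=\dot u-u_1'$, which gives
\[
\nabla f_l=(1+\lambda)\Big(\frac{\dot c_f}{c_f}f_l+\sum_{q\ne l}\frac{\dot x_l-\dot x_q}{x_l-x_q}(f_l-f_q)\Big).
\]
By Cauchy's inequality, these logarithmic derivatives are $O(1/\varrho)$ for $|t|\le\varrho$. Gr\"onwall's lemma bounds the growth in the basis $(f_l)$ by $2^{O(n)}$. By Lagrange interpolation, the change to monomials and its inverse are bounded by $2^{O(nL)}$.
\end{proof}

If $\Phi$ is $\Lambda$-good for each $t$, the bound in the basis $\Phi$ is thus $2^{O(nL+\Lambda)}$.

\section{Strategy for the period matrix}\label{sec:strategy}

We start from $y^m=x^n-1$ and solve \eqref{eq:GM} along a deformation to $\cu$. One matrix then transports the periods of all the edges at once.

Sort the roots by real part, breaking ties by imaginary part. Joining consecutive roots gives a simple polygonal \emph{chain}, which serves as the tree $E$.

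\subsection{Periods of the starting curve}

On the unit disc take $y=e^{\pi\ii/m}(1-x^n)^{1/m}$. For the edge $e$ between the roots of unity $\xi$ and $\xi'$, integration through $0$ gives
\begin{equation}\label{eq:beta}
I_{e,j}(x^{i-1})=(1-\zeta^{-j})\,e^{-\pi\ii j/m}\,\frac{\xi'^{\,i}-\xi^i}{n}\,
\mathrm B\Big(\frac in,1-\frac jm\Big).
\end{equation}
Cutting the beta integral at $1/2$ writes $\mathrm B(a,b)$ as the sum of $\sum_{r\ge0}\frac{(1-b)_r}{r!}\frac{2^{-a-r}}{a+r}$ and the same series with $a,b$ exchanged. By binary splitting, each of the $O(mn)$ beta values costs $O^*(p\log^3p)$ operations at precision $p$.

\subsection{Moving the branch points}

A \emph{long move} is the straight-line motion between two lists of roots $(a_l)$ and $(a'_l)$ such that
\begin{equation}\label{eq:move}
|(a'_l-a'_q)-(a_l-a_q)|\le2^{-7}|a_l-a_q|\qquad\text{for all }l,q.
\end{equation}

\begin{lemma}\label{lem:path}
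The sorted roots $\xi_l$ of $x^n-1$ are joined to the sorted roots $x_l$ of an $L$-bounded polynomial by $O(L)$ long moves. All intermediate lists are sorted and $O(L)$-bounded.
\end{lemma}
\begin{proof}
For $q<l$ we have $\operatorname{Re}(x_l-x_q)\ge0$. Hence for $\alpha\ge0$,
\[
|x_l-x_q+\alpha(l-q)|\ge\max\{|x_l-x_q|,\ \alpha(l-q)\}.
\]
Consider the lists $(x_l+\alpha l)$, where $\alpha$ is first $0$, then $2^{-2L-7}$, and is then multiplied by $1+2^{-7}$ until it exceeds $2^{L+9}$. Consecutive lists satisfy \eqref{eq:move} in both directions. The same holds for $(\xi_l+\alpha l)$. At the last value of $\alpha$, one long move joins the two families. Convex combinations of sorted lists are sorted.
\end{proof}

So the deformation carries the cycles of one chain to those of the other.

The difficulty is to make a long move cheaply. With the roots as coordinates, \eqref{eq:GM} involves about $n^2$ different denominators. With the coefficients as coordinates, it involves only a Sylvester matrix, but these coordinates may need $nL$ bits before they locate the roots at all. The coordinates of the next section avoid both defects.

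\section{Towers}\label{sec:towers}

\subsection{Definition}

Let $n=k^S$ with $k\ge2$ and $S\ge1$. For two lists of polynomials, $\otimes$ denotes the list of pairwise products. Put $\ell=(1,x)$ and $\Phi_0=(1)$.

A \emph{tower} is a tuple $\theta=(\theta_0,\dots,\theta_S)$ of matrices, of sizes $2\times2k^s$ for $s<S$ and $1\times2n$ for $s=S$. It defines, for $0\le s<S$,
\[
\binom{Q_s}{P_s}=\theta_s(\ell\otimes\Phi_s),\qquad
v_s^r=(P_s^iQ_s^{r-i})_{0\le i\le r},\qquad
\Phi_{s+1}=\Phi_s\otimes v_s^{k-1},
\]
and finally $\Phi=\Phi_S$ and $f_\theta=\theta_S(\ell\otimes\Phi)$. The list $\Phi_s$ has $k^s$ entries, of degree $<k^s$. We also need
\[
\Xi_s=\Phi_s\otimes v_s^1\ \ (s<S),\quad \Xi_S=\Phi\otimes(f_\theta,f_\theta'),\quad
\Theta_0=\ell,\quad\Theta_{s+1}=\Phi_s\otimes v_s^{2k-1}.
\]
Both $\Xi_s$ and $\Theta_s$ have $2k^s$ entries, of degree $<2k^s$.

The \emph{Fermat tower} $\theta^*$ has $P_s=x^{k^s}$, $Q_s=1$ and $f_{\theta^*}=x^n-1$. Its entries are $0$ and $\pm1$.

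\subsection{Good towers}

\begin{defn}
Let $f$ be $L$-bounded, and let $\Lambda\ge kL$ be an integer. A tower is \emph{$\Lambda$-good for $f$} if $f_\theta=f$, $|\theta|\le2^\Lambda$, $\|P_s\|_{k^s},\|Q_s\|_{k^s}\le2^{\Lambda/k}$, and all the lists $\Phi_s,\Xi_s,\Theta_s$ are $\Lambda$-good bases.
\end{defn}

For any $n$ there is the \emph{monomial tower} of $f$. It has $S=1$, $k=n$, $P_0=x$, $Q_0=1$, and $\theta_1$ lists the coefficients of $f$. By Lemma~\ref{lem:syl} it is $O(nL)$-good.

\begin{lemma}\label{lem:pert}
There is a constant $c_0$ with the following property. If $\theta$ is $\Lambda$-good for $f$ and $|\tilde\theta-\theta|\le2^{-c_0\Lambda}$, then $f_{\tilde\theta}$ is close to $f$, and the lists of $\tilde\theta$ are $(\Lambda+1)$-good for the norms of $f$.
\end{lemma}
\begin{proof}
Each of $P_s,Q_s,f$ is a sum of at most $2n$ terms. Each term is an entry of $\theta$ times $O(k)$ earlier factors of norm $2^{O(\Lambda/k)}$. As long as all changes have norm at most $1$, one level therefore amplifies them by at most $2^{O(\Lambda)}$.

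By induction on $s$ and \eqref{eq:bern}, the polynomial $f$ and all entries of the lists change by at most $2^{O(\Lambda)}|\tilde\theta-\theta|$. Choose $c_0$ to make this at most $2^{-\Lambda-1}$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $P,Q$ be coprime divisors of $f$ of degree $r$, and let $H\ge L$. Suppose that on $Z_f$ both $|P|$ and $|Q|$ are within a factor $2^H$ of $|f|^{r/n}$. Then every $u$ of degree $<ar$ is uniquely $\sum_{i<a}u_iP^iQ^{a-1-i}$ with $\deg u_i<r$, and $\|u_i\|_r\le2^{O(a^2H)}\|u\|_{ar}$.
\end{lemma}
\begin{proof}
Let $u_0/P$ be the sum of the polar parts of $u/(PQ^{a-1})$ at the roots of $P$. Each residue is at most $\rho2^{aH}\|u\|_{ar}$, so $\|u_0\|_r\le r2^{(a+1)H}\|u\|_{ar}$. The polynomial $(u-u_0Q^{a-1})/P$ has degree $<(a-1)r$ and norm at most $2^{O(aH)}\|u\|_{ar}$. Now induct on $a$. Uniqueness follows by counting dimensions.
\end{proof}

\subsection{Splitting the branch points}

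Consider a long move. Put $x_l(t)=a_l+32t(a'_l-a_l)$ and $f_t=\prod(x-x_l(t))$, so that the move ends at $t=1/32$. For all complex $t$ with $|t|\le1$,
\begin{equation}\label{eq:lip}
\Big|\frac{x_l(t)-x_q(t)}{a_l-a_q}-1\Big|\le\frac14.
\end{equation}
After adding a constant to $L$, all these $f_t$ are $L$-bounded.

\begin{lemma}\label{lem:split}
Let $J$ be a set of indices of even size. In $O^*(n^3)$ operations we can split $J$ into two halves with the following property. If $P_t,Q_t$ are the corresponding monic divisors of $f_t$, then $|P_t/Q_t|^{\pm1}\le2^{O(L^2)}$ on $Z_{f_t}$ for all $|t|\le1$.
\end{lemma}
\begin{proof}
Match the points $a_l$, $l\in J$, by repeatedly removing a pair whose length is at most twice the least remaining distance. Group the pairs into $O(L)$ classes, with lengths in intervals $[r,2r)$. Within a class all endpoints are at least $r/2$ apart. So a disc of radius $R$ contains $O(1+R^2/r^2)$ of them.

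Fix $l\in J$. Call a pair $\pi=\{q,q'\}$ \emph{far} if the distance $R$ from $a_l$ to its nearer point is at least four times its length. For a far pair, \eqref{eq:lip} gives
\[
\beta_\pi(l,t):=\log\Big|\frac{x_l(t)-x_q(t)}{x_l(t)-x_{q'}(t)}\Big|,\qquad
|\beta_\pi|\le\frac{5|a_q-a_{q'}|}{3R}\le\frac5{12}.
\]
By the packing bound, the $i$-th nearest far pair of a class has $\beta_\pi^2=O(1/i)$. Hence $\sum_{\pi\text{ far}}\beta_\pi^2=O(L\log n)=O(L^2)$. Only $O(L)$ pairs are not far.

We put one point of each pair in each half, according to a sign $\sigma_\pi$. Consider
\[
\sum_{l\in J}\ \sum_{t^n=1}\ \sum_{\pm}\ \prod_{\pi\text{ far from }l}\big(1\pm\sigma_\pi\beta_\pi(l,t)\big).
\]
This is at most $2n^2$ when all $\sigma_\pi$ are $0$, and it is affine in each $\sigma_\pi$. So the signs can be set to $\pm1$ one at a time without increasing it. Working with $O(\log n)$ significant bits, we lose at most a factor $1+1/n$ per step and end below $6n^2$. This takes $O^*(n^3)$ operations.

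Since $\log(1+\beta)\ge\beta-\beta^2$ for $|\beta|\le1/2$, we obtain $|\sum\sigma_\pi\beta_\pi|=O(L^2)$. Each of the $O(L)$ remaining points other than $a_l$ contributes a logarithm of size $O(L)$. With signs given by the two halves, it follows that
\[
\sum_{q\in J\setminus\{l\}}\pm\log|x_l(t)-x_q(t)|=O(L^2)
\]
when $t^n=1$. The left side is harmonic in $t$ with gradient $O(n)$. So the bound holds on the unit circle, and hence on the disc.

Thus all residues of $P_t/Q_t$ and of $Q_t/P_t$ are at most $2^{O(L^2)}$. Both fractions equal $1$ at infinity, and their partial fraction expansions give the claim.
\end{proof}

\begin{prop}\label{prop:tower}
Let $n=k^S$ with $k$ a power of $2$ and $S\ge2$. There is a holomorphic family of towers $\theta(t)$, $|t|\le1$, that are $\Lambda$-good for $f_t$ with $\Lambda=O(k^2L^2)$.

After a precomputation of cost $O^*(n^3)$, a value $\theta(t)$ and the changes of basis between $\Phi$ and the monomials are found to precision $p\ge nL^2$ in $O^*(n^wp\log p)$ operations.
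\end{prop}
\begin{proof}
Split the set of all indices by Lemma~\ref{lem:split}, split one of the halves again, and continue down to single points. Let $P_s,Q_s$ be the two divisors of degree $k^s$ so obtained.

At each split, the maximum of $\big|\log|P|-\frac{\deg P}{n}\log|f_t|\big|$ on $Z_{f_t}$ is halved and then increased by $O(L^2)$. So Lemma~\ref{lem:exp} applies to $P_s,Q_s$ with $H=O(L^2)$. By induction on $s$, the list $\Phi_s\otimes v_s^{a-1}$ is an $O(k^2H)$-good basis for $1\le a\le2k$. Here the upper bound comes from submultiplicativity, and the lower bound from Lemma~\ref{lem:exp}. Lemma~\ref{lem:syl} handles $\Xi_S$.

Write each of $P_s,Q_s$ as one of its linear factors times a cofactor, and expand the cofactor in $\Phi_s$. Do the same for $f_t$ in $\Phi_S$. This defines $\theta(t)$ holomorphically. The cofactors have norm at most $2^H/\rho$, so $|\theta(t)|\le2^{O(k^2H)}$.

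To compute, expand each $\Phi_s$ in monomials and invert the resulting matrix. It and its inverse are bounded by $2^{O(nL+\Lambda)}$, and $k^2\le n$.
\end{proof}

\subsection{The connection in a tower}

Now let $\theta(t)$ be a polynomial path of towers, of degree at most $d$ and height $O(h)$, where $3\le d\le h$ and $L\le h$.

\begin{defn}
A \emph{realization of size $N$} of a rational matrix $M(t)$ is an identity $M=CA(t)^{-1}B$ between matrices with at most $N$ rows and columns, such that:
\begin{itemize}
\item $B$ and $C$ are constant, and $A$ is polynomial of degree at most $d$;
\item $A$, $B$, $C$ and $A(1)^{-1}$ are known exactly and have height $O(h)$;
\item $|A(0)^{-1}|\le2^{O(h)}$.
\end{itemize}
\end{defn}

No bound is required on the height of $A(0)^{-1}$, which may be about $Nh$.

\begin{thm}\label{thm:real}
Suppose that $\theta(1)=\theta^*$, and that the lists $\Xi_s,\Theta_s$ of $\theta(0)$ are $O(h)$-good. Then the matrix $G$ of \eqref{eq:GM}, for $f_{\theta(t)}$ in the basis $\Phi$, has a realization of size $O(n)$. It is computed in $O((nd)^wh\log h)$ operations.
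\end{thm}
\begin{proof}
We first record some closure rules. A polynomial matrix $M$, a product $A_1^{-1}B_1C_2A_2^{-1}$ and a derivative $\partial_t(A^{-1})$ are the upper right blocks of the inverses of
\[
\begin{pmatrix}I&-M\\0&I\end{pmatrix},\qquad
\begin{pmatrix}A_1&-B_1C_2\\0&A_2\end{pmatrix},\qquad
\begin{pmatrix}A&\dot A\\0&A\end{pmatrix}.
\]
Sums are realized with $A_1\oplus A_2$. If $M=CA^{-1}B$ is invertible, then
\[
\begin{pmatrix}A&B\\C&0\end{pmatrix}^{-1}=
\begin{pmatrix}A^{-1}-A^{-1}BM^{-1}CA^{-1}&A^{-1}BM^{-1}\\M^{-1}CA^{-1}&-M^{-1}\end{pmatrix}.
\]
This realizes $M^{-1}$, provided that $|M(0)^{-1}|\le2^{O(h)}$ and $M(1)^{-1}$ is known with height $O(h)$. Each of these rules multiplies sizes and heights by a constant. Passing to $M\otimes I_r$ multiplies the size by $r$. We shall apply the rules $O(S)$ times.

Write $U\prec_sV$ if $U=MV$ for a matrix $M$ with a realization of size $O(k^s)$. Put $\Psi_s=\ell\otimes v_0^{2k-2}\otimes\dots\otimes v_{s-1}^{2k-2}$, a list of length $O(k^s)$. We claim that for $0\le s\le S$ and $\partial\in\{\partial_x,\partial_t\}$,
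\begin{equation}\label{eq:ind}
\Psi_s\prec_s\Theta_s,\qquad\partial\Phi_s\prec_s\Phi_s,\qquad\partial\Theta_s\prec_s\Theta_s.
\end{equation}
This is clear for $s=0$. Assume it for some $s<S$.

An entry of $\Phi_s$ times an entry of $\ell\otimes\Phi_s$ is an entry of $\Psi_s$. So $\Xi_s$ is obtained from $\Psi_s$ by a matrix linear in $\theta_s$, and $\Xi_s\prec_s\Theta_s$. This change of basis has inverse bounded by $2^{O(h)}$ at $t=0$, and it is a permutation at $t=1$. Hence $\Theta_s\prec_s\Xi_s$. It follows that $\Psi_s\prec_s\Xi_s$, that $\partial\Xi_s\prec_s\Xi_s$, and that
\[
\Phi_s\otimes\partial v_s^1=\partial\Xi_s-\partial\Phi_s\otimes v_s^1\ \prec_s\ \Xi_s.
\]

Let $1\le r<2k$. Every entry of $\Xi_s\otimes v_s^{r-1}$ is an entry of $\Phi_s\otimes v_s^r$. Tensoring $\Psi_s\prec_s\Xi_s$ with $v_s^{2k-2}$ therefore gives $\Psi_{s+1}\prec_{s+1}\Theta_{s+1}$. Next, $\partial v_s^r$ is obtained from $\partial v_s^1\otimes v_s^{r-1}$ by an integer matrix with entries at most $r$. The Leibniz rule gives
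\[
\partial(\Phi_s\otimes v_s^r)\prec_{s+1}\Phi_s\otimes v_s^r.
\]
The cases $r=k-1$ and $r=2k-1$ complete the proof of \eqref{eq:ind}.

At the top level, write $f=f_{\theta(t)}$. As before $\Phi f\prec_S\Theta_S$. Then also $\Phi\,\partial f=\partial(\Phi f)-(\partial\Phi)f\prec_S\Theta_S$. In particular $\Xi_S\prec_S\Theta_S$. The inverse is bounded at $t=0$ by hypothesis. At $t=1$ we have $f=x^n-1$, and the inverse is given by
\begin{gather*}
x^i=-x^if+\tfrac1nx^{i+1}f'\quad(i<n-1),\qquad x^{n-1+i}=\tfrac1nx^if'\quad(i<n),\\
x^{2n-1}=x^{n-1}f+\tfrac1nf'.
\end{gather*}
So $\Theta_S\prec_S\Xi_S$. We have now realized all four matrices in
\[
\dot\Phi=M_t\Phi,\qquad\Phi'=M_x\Phi,\qquad\Phi\dot f=M_0\Phi f+M_1\Phi f'.
\]
By \eqref{eq:nabla}, $G=M_t+\lambda M_0-M_1M_x$.
\end{proof}

\section{Numerical integration}\label{sec:num}

\subsection{Backward binary splitting}

The usual recurrence for the Taylor coefficients of $Y$ involves $A(0)^{-1}$, whose height is too large. We instead build a recurrence whose backward form involves only $A(1)^{-1}$. We multiply it out exactly, and invert the product numerically.

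\begin{thm}\label{thm:split}
Let $G$ have a realization of size $N$, with $\log N=O(h)$. Let $\tau\in(0,1/8]$ have height $O(h)$, and let $K\ge1$. There is a matrix $T$ with $|T|\le2^{O(Kh)}$ and the following properties.
\begin{enumerate}
\item Let $8\tau\le\varrho\le1$. If a solution of $\dot Y=GY$ near $0$ extends holomorphically to $|t|\le\varrho$, then
\[
|TY(0)-Y(\tau)|\le2(4\tau/\varrho)^K\max_{|t|\le\varrho}|Y(t)|.
\]
\item $T$ is computed to precision $p$ in $O((Nd)^wb\log^2b\log(Nd))$ operations, where $b=p+K(h+\log K)$.
\end{enumerate}
\end{thm}
\begin{proof}
Substitute $t=z/(1+z)$, and put $U=e^zY$ and $W=A(t)^{-1}BU$. The polynomial $\hat A(z)=(1+z)^dA(t)$ has constant term $A(0)$, and its coefficient of $z^d$ is $A(1)$. We have
\[
z(1+z)^{d-1}(\partial_zU-U)-z(1+z)^{d-3}CW=0,\qquad\hat AW-(1+z)^dBU=0.
\]
Let $X_i=(U_i,W_i)$ be the Taylor coefficients, with $X_i=0$ for $i<0$. For $i\ge1$ they satisfy $\sum_{a=0}^dR_a(i)X_{i-a}=0$, where
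\[
R_0(i)=\begin{pmatrix}iI&0\\-B&A(0)\end{pmatrix},\qquad
R_d(i)=\begin{pmatrix}-I&0\\-B&A(1)\end{pmatrix}.
\]
The block $-I$ comes from the factor $e^z$.

Put $\sigma=\tau/(1-\tau)$ and $\Sigma_i=\sigma^{-i}\sum_{a\le i}U_a\sigma^a$, so that $\Sigma_{i-1}=\sigma(\Sigma_i-U_i)$. Consider the state $\mathbf X_i=(X_i,\dots,X_{i-d+1},\Sigma_i)$, of dimension $O(Nd)$. Solving for $X_{i-d}$ gives $\mathbf X_{i-1}=M_i\mathbf X_i$, where $M_i$ has height $O(h+\log i)$. Solving for $X_i$ instead, after dividing the first block row by $i$, shows that $M_i$ is invertible and $|M_i^{-1}|\le2^{O(h)}$.

Compute $M=M_1\cdots M_K$ exactly by a balanced product tree. It has height $O(b)$, and $|M^{-1}|\le2^{O(Kh)}$. Invert $M$ and $A(0)$ numerically as in \S\ref{sec:conv}. The state $\mathbf X_0$ is linear in $Y(0)$, and $\mathbf X_K=M^{-1}\mathbf X_0$. Let $T$ be the resulting map $Y(0)\mapsto e^{-\sigma}\sigma^K\Sigma_K$. This gives the stated norm and cost.

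Finally, $|z|\le\varrho/2$ implies $|t|\le\varrho$ and $|e^z|\le2$. Since $\sigma\le2\tau$, Cauchy's inequality gives the stated bound on the tail of $\sum U_i\sigma^i$.
\end{proof}

\subsection{Short moves}

Given towers $\theta',\theta''$ and a number $\tau$, we use the parabola
\begin{equation}\label{eq:par}
t\longmapsto\theta'+t\,\frac{\theta''-\theta'}{\tau}
+\frac{t(t-\tau)}{1-\tau}\Big(\theta^*-\theta'-\frac{\theta''-\theta'}{\tau}\Big).
\end{equation}
It passes through $\theta',\theta'',\theta^*$ at $t=0,\tau,1$.

Fix a sufficiently large integer $c_1>c_0$. A \emph{rounding} of a $\Lambda$-good tower $\theta$ is a tower of height $O(\Lambda)$ within $2^{-c_1\Lambda}$ of $\theta$.

\begin{prop}\label{prop:short}
Let $\theta$ be $\Lambda$-good, put $b_0=nL+\Lambda$, and let $p\ge b_0$. Assume $\theta$ is known to precision $O(p)$. Then up to $n$ period vectors, of size $2^{O(b_0)}$ and precision $p$, can be transported from $\theta$ to a rounding of $\theta$, or back, in $O^*(n^wp\log^3p)$ operations. The loss is $O(b_0\log p)$ bits.
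\end{prop}
\begin{proof}
Put $h_i=2^ic_1\Lambda$. Let $\theta^{(0)}$ be the rounding. For $i\ge1$, let $\theta^{(i)}$ have height $O(h_i)$ and lie within $2^{-h_i}$ of $\theta$. Join $\theta^{(i)}$ and $\theta^{(i+1)}$, in the required order, by \eqref{eq:par} with $\tau=2^{-h_i}$. Put $\varrho=\sqrt\tau$.

For $|t|\le2\varrho$, the parabola is within $O(2^\Lambda\sqrt\tau)\le2^{-c_0\Lambda}$ of $\theta$. By Lemmas~\ref{lem:pert} and~\ref{lem:growth}, all solutions grow by at most $2^{O(b_0)}$ on $|t|\le\varrho$. Apply Theorems~\ref{thm:real} and~\ref{thm:split} with $d=3$, $h=h_i$ and $K=O(1+p/h_i)$. They give the transport matrix of this link to precision $p$. Applying it loses $O(b_0)$ bits.

Stop once $h_i$ exceeds a large multiple of $p$. On the line through $\theta$ and $\theta^{(i)}$, the same two lemmas and Cauchy's inequality show that the remaining error is at most $2^{O(b_0)-h_i}$.

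There are $O(\log p)$ links. Their values of $b$ in Theorem~\ref{thm:split} are $O(p+p\log p/h_i)$, and these sum to $O(p\log p)$.
\end{proof}

\subsection{Long moves}

\begin{prop}\label{prop:long}
Let $n=k^S$ with $k$ a power of $2$ and $S\ge2$, and let $p\ge nL^2$. For fixed $j$, the elementary periods can be transported along a long move between sorted $L$-bounded lists in $O^*(k^8n^wp\log^3p)$ operations at precision $p$. The loss is $O(nL^2\log p)$ bits.
\end{prop}
\begin{proof}
Take $\theta(t)$ and $\Lambda=O(k^2L^2)$ from Proposition~\ref{prop:tower}. The Taylor coefficients of $\theta(t)$ are at most $2^\Lambda$. Interpolate $\theta(t)$ at $d$ equally spaced points of $|t|=1/2$. The interpolant has degree $<d$, and its coefficients are within $2^{\Lambda+1-d}$ of the first $d$ Taylor coefficients.

Round these coefficients to $d$ binary places, and add the multiple of $t^d$ that makes the value at $t=1$ equal to $\theta^*$. The resulting polynomial $\tilde\theta$ satisfies
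\[
|\tilde\theta(t)-\theta(t)|=O(d\,2^{\Lambda-d})\qquad(|t|\le1/2).
\]
Choose $d=O(\Lambda)$ so that this is at most $2^{-c_1\Lambda}$. Then $\tilde\theta$ has height $O(\Lambda)$, and its values at $0$ and $1/32$ are roundings of those of $\theta$.

By Lemma~\ref{lem:pert}, $f_{\tilde\theta(t)}$ is close to $f_t$ for $|t|\le1/2$. So the two families carry cycles in the same way. By \eqref{eq:lip}, each difference of roots of $f_{\tilde\theta(t)}$ is within relative distance $1/4+2\rho/|a_l-a_q|\le1/2$ of $a_l-a_q$. Thus Lemma~\ref{lem:growth} applies with $\varrho=1/4$.

Change from monomials to the basis $\Phi$, transport along
\[
\theta(0)\longrightarrow\tilde\theta(0)\longrightarrow\tilde\theta(1/32)\longrightarrow\theta(1/32),
\]
and change back to monomials. The outer arrows are given by Proposition~\ref{prop:short}. The middle arrow is given by Theorems~\ref{thm:real} and~\ref{thm:split}, with $\tau=1/32$, $h=O(\Lambda)$ and $K=O(p)$. It costs $O^*((n\Lambda)^w\Lambda\,p\log^3p)$, and $\Lambda^{w+1}=O^*(k^8)$. This dominates the other steps, since $n^3\le n^wp$. The middle arrow and the changes of basis each lose $O(nL+\Lambda)=O(nL^2)$ bits.
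\end{proof}

\subsection{Arbitrary degree}

Let $n$ be arbitrary, and let $k$ be the least power of $2$ with $\nu:=k^S\ge2n$. Then $\nu=O(n)$. We add $r=\nu-n$ distant roots, and later send them to infinity. The system degenerates in that limit, but Theorem~\ref{thm:split} only needs the solutions of interest to extend.

\begin{prop}\label{prop:pad}
Let $f$ be monic and $L$-bounded of degree $n$, and let $p\ge nL^2$. There is an explicit monic $O(L)$-bounded polynomial of degree $\nu$ with the following property. For fixed $j$, the elementary periods of its chain to precision $O(p)$ give those of the chain of $f$ to precision $p$, in $O^*(n^wp\log^3p)$ operations.
\end{prop}
\begin{proof}
Let $R=2^{c_2L}$, where the large integer $c_2$ is chosen below. Put $\tau=R^{-r}$, $\iota=\ii^{1-r}$ and $F=f\cdot(1-\tau\iota x^r)$. This polynomial is $O(L)$-bounded, and making it monic only rescales its periods.

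The new roots have modulus $R$ and make an angle at least $\pi/2r$ with the imaginary axis. Their real parts therefore exceed $2^L$ in absolute value. So the chain of $f$ is part of the chain of $F$, and we keep only these $n-1$ edges.

Let $\hat f$ be $f$ with coefficients rounded to $O(nL)$ bits, and put $\hat F=\hat f\cdot(1-\tau\iota x^r)$. Take enough bits that $\hat f$ and $\hat F$ give roundings of the monomial towers of $f$ and $F$. Proposition~\ref{prop:short} takes us from $F$ to $\hat F$ in degree $\nu$, and from $\hat f$ to $f$ in degree $n$.

It remains to go from $\hat F$ to $\hat f$. Join them by \eqref{eq:par} among monomial towers of degree $\nu$. This gives
\[
F_t=\hat f+(t-\tau)\iota x^r\hat f+t(t-\tau)\kappa,
\]
where $\kappa$ has coefficients at most $2^{O(nL)}$, independently of $c_2$. On the contours of \S\ref{sec:cycles} we have $|x|\le2^{L+1}$ and $|f|\ge\rho^n$. So there is $\varrho=2^{-O(nL)}$, at most $2^{-nL-3}$ and independent of $c_2$, such that $|F_t/f-1|\le1/2$ on these contours whenever $|t|,\tau\le\varrho$. Since $r\ge n$, we can choose $c_2$ with $\tau\le\varrho^2$.

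The integrals of $x^iy^{-j}(F_t/f)^{-j/m}dx$ over the lifted contours, for $0\le i<\nu$, are then holomorphic and bounded by $2^{O(nL)}$ on $|t|\le\varrho$. Near $t=0$ they solve \eqref{eq:GM}. At $t=\tau$, those with $i<n$ are the periods of $\hat f$.

Apply Theorems~\ref{thm:real} and~\ref{thm:split} with $h=O(nL)$ and $K=O(p/(nL))$. Since $|T|\le2^{O(p)}$, input of precision $O(p)$ suffices.
\end{proof}

\subsection{Direct integration}

For small $D$ it is better to integrate power series by standard fast arithmetic.

\begin{prop}\label{prop:direct}
For $p\ge nL$, the elementary periods of a Euclidean minimal spanning tree are computed to precision $p$ in $O^*(mn\,p^2\log^2p)$ operations.
\end{prop}
\begin{proof}
The edges of this tree do not cross, and the open disc with an edge as diameter contains no root. Cut each half of an edge at points whose distances from its root form a geometric progression of ratio $5/4$, starting just below $2^{-L-2}$. This gives $O(nL)$ pieces $x=x_0+\Delta z$, $0\le z\le1$.

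On each piece $f=z^\chi q(z)$, where $\chi\in\{0,1\}$ and $q$ has no zero in $|z|<4$. Moreover $|q|^{\pm1}\le2^{O(nL)}$ on $|z|\le2$. Evaluate $q$ at the $N$-th roots of unity, where $N=O(p)$ is a large power of $2$. There $|q'/q|\le n/3$, so a branch of $\log q$ can be followed from node to node. An inverse Fourier transform gives the first $N$ Taylor coefficients $\varphi_a$ of $q^{-j/m}$. Both the aliasing error and the tail are at most $2^{O(nL)-N}$.

The moments
\[
\int_0^1z^iy^{-j}dz=\sum_a\frac{\varphi_a}{a+i+1-\chi j/m}\qquad(0\le i<n)
\]
are obtained by one convolution. A second convolution, after scaling by factorials, applies the binomial formula and gives the moments of $x^i$. We match the branches of $y$ at the common ends of consecutive pieces, add, and multiply by $1-\zeta^{-j}$. All numbers have $O(p)$ bits, so each piece costs $O^*(p^2\log^2p)$ for each $j$.
\end{proof}

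\section{Computational aspects}\label{sec:comp}

We now prove Theorem~\ref{thm:main}. Choose $w\le\omega+\varepsilon/2$ and $S\ge\max(2,16/\varepsilon)$. For each $1\le j<m$, the deformation algorithm does the following.
\begin{enumerate}
\item Compute the elementary periods of $y^m=x^\nu-1$ by \eqref{eq:beta}.
\item Transport them to the polynomial of Proposition~\ref{prop:pad}, using Lemma~\ref{lem:path} and Proposition~\ref{prop:long}.
\item Deduce the elementary periods of $f$ by Proposition~\ref{prop:pad}.
\end{enumerate}
The cycles are carried in the same way for all $j$, so the results belong to a single choice of the lifts $e^{(0)}$.

\subsection{Precision issues}

Step 2 consists of $O(L)$ long moves, so it loses $O(nL^3\log p)$ bits. This is at most $p/2$ once $p$ exceeds a large multiple of $nL^4$. Step 3 divides the precision by a constant. Hence a working precision $p=O(D+nL^4)=O^*(D+n)$ suffices.

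\subsection{Complexity analysis}

Since $k=O(n^{1/S})$, the three steps cost
\[
O^*(m\,k^8n^wp\log^3p)=O^*(g\,n^{\omega-1+\varepsilon}p\log^3p)
\]
operations for all $j$ together. If $D<n^{\omega-1+\varepsilon}$, we use Proposition~\ref{prop:direct} instead, at cost $O^*(g(g+D)\,p\log^2p)$.

In both cases, Lemma~\ref{lem:hom} and \S\ref{sec:forms} give a basis of the period lattice by $2g^2$ multiplications by roots of unity. These cost $O^*(g^2p\log^2p)$ operations. Adding the costs proves Theorem~\ref{thm:main}.\qed

\section{Outlook}\label{sec:outlook}

The output size $g^2D$ is not reached when $m$ is well below $n^{\omega-2}$ and $D$ is well above $g$. In that range the running time is spent on dense matrix products, so the gap would close, up to $n^\varepsilon$, if $\omega=2$. We do not know whether these products can be avoided.

The bound is polynomial in $L$, and we have not optimized the exponent. For nearly singular curves one would like $L$ to enter only through the working precision. The Abel--Jacobi map is not treated here; it would require towers that also carry the endpoints of integration. Finally, the algorithm has not been implemented, and its constants grow quickly as $\varepsilon\to0$.

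\end{document}
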